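\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vell}{\bm{\ell}}
\newcommand{\Car}{\textup{Car}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mch}[2]{\left(\!\!\binom{#1}{#2}\!\!\right)}

\begin{document}
\title{Cyclic dissections of flow polytopes\\ and the caracol graph with arbitrary net flow}
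\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any acyclic graph, contracting a directed path of $\ell$ twin vertices with equal net flows multiplies the volume of the flow polytope by $\ell$, and that paths are the only connected graphs with such a contraction rule. The volume $C_{n-2}\,n^{n-2}$ of the caracol polytope, found by Benedetti et al., becomes one case of a product formula for all graphs obtained from a tree by replacing vertices with paths. For the caracol and $k$-caracol graphs we determine the volume and the number of lattice points for every nonnegative net flow.

We also prove Ehrhart positivity for two families of these polytopes, and we disprove a conjecture of Ferroni, Morales, and Panova on posets of width two.
\end{abstract}

\maketitle

\section{Introduction}

The nonnegative flows on an acyclic directed graph $G$ with net flow $\va$ form a polytope $\F_G(\va)$, whose lattice points are counted by the Kostant partition function $K_G(\va)$. The Lidskii formulas of Baldoni and Vergne~\cite{BV} write both $K_G(\va)$ and the normalized volume of $\F_G(\va)$ as long sums, and these sums are known to collapse to products only for special graphs and net flows. The following cases concern us here. We omit the net flow at the last vertex and write $C_n$ for the Catalan numbers.

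\begin{enumerate}
\item[(i)] For the complete graph, the net flows $(1,0,\dots,0)$ and $(1,\dots,1)$ give the Chan--Robbins--Yuen and Tesler polytopes. Product formulas for their volumes are due to Zeilberger~\cite{Z} and to M\'esz\'aros, Morales, and Rhoades~\cite{MMR}.

\item[(ii)] The \emph{caracol graph} $\Car_{n+1}$ consists of a path $2\to3\to\dots\to n$ and the edges $(1,i)$ and $(i,n+1)$ for $2\le i\le n$. The main theorem of Benedetti, Gonz\'alez D'Le\'on, Hanusa, Harris, Khare, Morales, and Yip~\cite{BGH} is
\begin{equation}\label{eq:BGH}
\vol\F_{\Car_{n+1}}(1,\dots,1)=C_{n-2}\cdot n^{n-2}.
\end{equation}

\item[(iii)] Jang and Kim~\cite{JK} proved two conjectures from~\cite{BGH}. One is
\begin{equation}\label{eq:JK}
\vol\F_{\Car_{n+1}}(a,b,c,\dots,c)=C_{n-2}\,a^{n-2}\big(a+(n-1)b\big)\big(a+b+(n-2)c\big)^{n-3}.
\end{equation}
The other is equivalent to a product formula for $K_{\Car_{n+1}}(x-1,x,x+1,\dots,x+1)$.

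\item[(iv)] The \emph{$k$-caracol graph} $\Car^{(k)}_{n+1}$ consists of the paths $1\to\dots\to k$ and $k+1\to\dots\to n$, all edges from the first path to the second, and all edges from the second to $n+1$. Yip~\cite{Yip} extended~\eqref{eq:BGH} to this graph, for net flows that are constant on each path.
\end{enumerate}

The proofs of (ii)--(iv) apply a Lidskii formula, count labeled Dyck paths by a cyclic argument, and then sum. In this article we apply the cyclic argument to the polytope itself, which removes the restriction on the graph. Theorem~\ref{thm:contract} shows that if $M$ is a directed path of $\ell$ vertices that are joined to the rest of $G$ in the same way and have the same net flow, then
\[
\vol\F_G(\va)=\frac1\ell\,\vol\F_{G/M}(\va/M).
\]
The rest of the graph and of the net flow is arbitrary, and negative entries are allowed. Theorem~\ref{thm:lattice} is the corresponding formula for lattice points, and Theorem~\ref{thm:converse} shows that the path cannot be replaced by any other connected graph. Contracting the path in $\Car_{n+1}$ leaves a product of two simplices, which explains~\eqref{eq:BGH}. Repeated contraction gives a product formula for every \emph{blow-up} of an oriented tree (Theorem~\ref{thm:tree}); cases (ii) and (iv) come from the path with three vertices. It also gives product formulas that contain (i) and (ii) together (Corollaries~\ref{cor:CRY} and~\ref{cor:Tesler}).

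We then remove the restriction on the net flow. Theorem~\ref{thm:det} computes the volume and the number of lattice points from a single determinant, for \emph{every} nonnegative net flow on a class of graphs that includes all $k$-caracol graphs. Theorem~\ref{thm:ballot} gives a product formula for lattice points that contains both results in (iii). In particular, the whole Ehrhart polynomial behind~\eqref{eq:BGH} is
\begin{equation}\label{eq:ehr}
K_{\Car_{n+1}}(t,\dots,t)=\frac1{n-1}\binom{t+n-2}{n-2}\binom{nt+n-1}{n-2}.
\end{equation}

The closest precedent for our dissection is due to von Bell~\cite{vB}, who subdivided a product of two simplices into unit flow polytopes of cyclically rotated caracol-type graphs. The counting tools are classical: the cycle lemma~\cite{DM}, Spitzer's lemma~\cite{Sp}, and the ballot theorem for exchangeable increments~\cite{Ta}. Their use for lattice paths by Bizley~\cite{Bi} and by Irving and Rattan~\cite{IR} is the model for Theorems~\ref{thm:lattice} and~\ref{thm:ballot}.

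Finally, we take up the question in~\cite[Remark 8.2]{BGH} of which flow polytopes have Ehrhart polynomials with nonnegative coefficients. We prove this property for two families of caracol polytopes, but we have not been able to prove it for all net flows. That statement would follow from a conjecture of Ferroni, Morales, and Panova~\cite{FMP}, which we show to be false (Proposition~\ref{prop:counter}).

Section~\ref{sec:background} collects definitions and known results. Section~\ref{sec:contract} proves the contraction theorems, and Section~\ref{sec:products} derives product formulas from them. Section~\ref{sec:other} treats general net flows, and Section~\ref{sec:positive} treats Ehrhart positivity.

\section{Background}\label{sec:background}

\subsection{Flow polytopes}
Graphs are finite, directed, and acyclic, and may have parallel edges. Let $G$ be connected, and let $\va\in\RR^{V(G)}$ have sum zero. The polytope $\F_G(\va)$ consists of the $f\in\RR_{\ge0}^{E(G)}$ for which outflow minus inflow equals $a_v$ at each vertex $v$. The real solutions of these equations form a translate of the space of circulations, which has dimension
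\[
d(G)=|E(G)|-|V(G)|+1.
\]
We normalize Lebesgue measure on it so that the lattice of integer circulations has covolume one. We write $\mu_G(\va)$ for the measure of $\F_G(\va)$, and $\vol\F_G(\va)=d(G)!\,\mu_G(\va)$.

If $\va$ is integral, then $\F_G(\va)$ is a lattice polytope. Hence for positive integers $t$, the number $K_G(t\va)$ is a polynomial in $t$ of degree at most $d(G)$, and its coefficient of $t^{d(G)}$ is $\mu_G(\va)$. We put $\NN=\{0,1,2,\dots\}$ and
\[
\mch{w}{s}=\frac{w(w+1)\cdots(w+s-1)}{s!}=[y^s](1-y)^{-w}.
\]

\subsection{Cycle lemmas}

\begin{lemma}[Cycle lemma, \cite{DM,Sp}]\label{lem:cycle}\leavevmode
\begin{enumerate}
\item[(a)] A real sequence with sum zero has a rotation whose partial sums are all nonnegative. This rotation is unique if no nonempty proper interval of terms has sum zero.
\item[(b)] If a sequence of $N$ integers, each at most $1$, has sum $h\ge0$, then exactly $h$ of its $N$ rotations have all partial sums positive.
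\end{enumerate}
\end{lemma}

The next lemma is a form of Spitzer's combinatorial lemma~\cite{Sp}.

\begin{lemma}\label{lem:spitzer}
Let $\xi_1+\dots+\xi_\ell=0$. The number of orderings of $[\ell]$ along which the partial sums of $\xi$ are nonnegative equals the number of $\pi\in\mathfrak S_\ell$ such that $\xi$ sums to zero on each cycle of $\pi$.
\end{lemma}

\begin{proof}
Call a nonempty word with distinct letters from $[\ell]$ \emph{primitive} if $\xi$ sums to zero along it and all proper partial sums are positive. An ordering with nonnegative partial sums is uniquely a concatenation of primitive words. A cycle with sum zero is uniquely a cyclic concatenation of primitive words, obtained by cutting wherever the partial sums attain their minimum. So a set of $q$ primitive words whose letters partition $[\ell]$ contributes $q!$ to each count.
\end{proof}

\subsection{The Morris identity}
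Let $K_{n+2}^{\alpha,\beta,\gamma}$ be the graph on $\{0,\dots,n+1\}$ with $\alpha$ edges $(0,i)$ and $\beta$ edges $(i,n+1)$ for each $i\in[n]$, with $\gamma$ edges $(i,j)$ for $1\le i<j\le n$, and with one edge $(0,n+1)$. Deleting this last edge does not change the volume for net flow $(1,0,\dots,0)$, since the polytope is a lattice pyramid of height one over the smaller polytope.

\begin{theorem}[\cite{CKM}, see also \cite{MS}]\label{thm:morris}
For positive integers $\alpha,\beta,\gamma$, the volume of the flow polytope of $K_{n+2}^{\alpha,\beta,\gamma}$ with net flow $(1,0,\dots,0)$ is
\[
M_n(\alpha,\beta,\gamma)=\prod_{j=0}^{n-1}\frac{\Gamma\big(\alpha+\beta-1+(n-1+j)\frac\gamma2\big)\,\Gamma\big(1+\frac\gamma2\big)}{\Gamma\big(\alpha+j\frac\gamma2\big)\,\Gamma\big(\beta+j\frac\gamma2\big)\,\Gamma\big(1+(j+1)\frac\gamma2\big)}.
\]
\end{theorem}

\section{Contracting a path of twins}\label{sec:contract}

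A nonempty proper subset $M$ of $V(G)$ is a \emph{set of twins} if, for each $w\notin M$, neither the number of edges $(w,v)$ nor the number of edges $(v,w)$ depends on $v\in M$. It is a \emph{strand} if moreover it induces a directed path $v_1\to\dots\to v_\ell$ without parallel edges. The graph $G/M$ is obtained by deleting the edges inside $M$ and identifying the vertices of $M$, keeping all parallel edges. It is acyclic, since a directed path that leaves $M$ and returns could be made to return to its starting vertex. The vector $\va/M$ is obtained by adding the entries of $\va$ on $M$.

\subsection{The dissection}
For a strand $M$, let $\rho\va$ be obtained from $\va$ by placing $a_{v_{i+1}}$ at $v_i$ for all $i$, with indices modulo $\ell$.

\begin{theorem}\label{thm:contract}
Let $M$ be a strand with $\ell$ vertices in a connected graph $G$, and let $\va$ be any real net flow. Then $\F_{G/M}(\va/M)$ is the union of copies of the polytopes $\F_G(\rho^j\va)$, $0\le j<\ell$, which have the same volumes as these polytopes and overlap in measure zero. In particular, if $\va$ is constant on $M$, then
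\[
\vol\F_G(\va)=\frac1\ell\,\vol\F_{G/M}(\va/M).
\]
\end{theorem}

\begin{proof}
Let $E'$ be the set of edges of $G$ not inside $M$, which is also the edge set of $G/M$. For $f\in\RR^{E'}$ put
\[
\xi_i(f)=a_{v_i}+(\text{flow into $v_i$ along $E'$})-(\text{flow out of $v_i$ along $E'$}).
\]
If $f$ satisfies the flow equations of $G/M$, then $\sum_i\xi_i(f)=0$. Such an $f$ extends uniquely to a solution of the flow equations of $G$, with value $\xi_1(f)+\dots+\xi_j(f)$ on $(v_j,v_{j+1})$. In the same way, restriction to $E'$ identifies the lattices of integer circulations of $G$ and $G/M$. Hence $d(G)=d(G/M)$, and restriction is a measure-preserving bijection
\begin{equation}\label{eq:embed}
\F_G(\va)\longrightarrow\{f\in\F_{G/M}(\va/M):\ \xi_1(f)+\dots+\xi_j(f)\ge0\text{ for all }j\}.
\end{equation}

Label the parallel edges between each $w\notin M$ and each $v_i$ by $1,2,\dots$. Since $M$ is a set of twins, permuting the $v_i$ and keeping the labels gives an action of $\mathfrak S_\ell$ on $E'$. It permutes parallel edges of $G/M$, so it preserves $\F_{G/M}(\va/M)$ and its measure. Let $F_j$ be the set of $f\in\F_{G/M}(\va/M)$ for which $(\xi_{j+1},\dots,\xi_\ell,\xi_1,\dots,\xi_j)$ has nonnegative partial sums. Rotating the indices by $j$ carries $F_j$ onto the right side of~\eqref{eq:embed} for the net flow $\rho^j\va$.

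By Lemma~\ref{lem:cycle}(a), the sets $F_j$ cover $\F_{G/M}(\va/M)$, and they overlap only where $\sum_{i\in I}\xi_i(f)=0$ for some nonempty proper $I\subset[\ell]$. Since $G$ is connected, some $w\notin M$ is adjacent to all the $v_i$. Moving flow from an edge between $w$ and $v_i$, with $i\in I$, to an edge between $w$ and $v_{i'}$, with $i'\notin I$, adds a circulation of $G/M$ and changes $\sum_{i\in I}\xi_i$. So the overlaps have measure zero.
\end{proof}

\begin{example}
In $\Car_{n+1}$, the set $\{2,\dots,n\}$ is a strand. Its contraction has three vertices, with $n-1$ parallel edges from the first to the second and $n-1$ from the second to the third. For net flow $(1,\dots,1)$ these bundles carry $1$ and $n$ units. So $n-1$ copies of the caracol polytope tile $\Delta_{n-2}\times n\Delta_{n-2}$, where $\Delta_{n-2}$ is the standard simplex. This product has volume $\binom{2n-4}{n-2}n^{n-2}$, which gives~\eqref{eq:BGH}.
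\end{example}

\subsection{Lattice points}
For $\pi\in\mathfrak S_\ell$, let $G_\pi$ be obtained from $G$ by deleting the edges inside $M$ and identifying the vertices in each cycle of $\pi$. Let $\va_\pi$ be obtained by adding the entries of $\va$ over each cycle.

\begin{theorem}\label{thm:lattice}
If $M$ is a strand with $\ell$ vertices and the integer net flow $\va$ is constant on $M$, then
\[
K_G(\va)=\frac1{\ell!}\sum_{\pi\in\mathfrak S_\ell}K_{G_\pi}(\va_\pi).
\]
\end{theorem}

\begin{proof}
The group $\mathfrak S_\ell$ acts on the lattice points $f$ of $\F_{G/M}(\va/M)$. Since $\va$ is constant on $M$, it permutes the numbers $\xi_i(f)$. By~\eqref{eq:embed}, each fixed ordering of $[\ell]$ has nonnegative partial sums for exactly $K_G(\va)$ of these points. On the other hand, $f$ is an $\va_\pi$-flow on $G_\pi$ exactly when $\xi(f)$ sums to zero on each cycle of $\pi$. Now sum Lemma~\ref{lem:spitzer} over $f$.
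\end{proof}

\subsection{Only paths can be contracted}

\begin{theorem}\label{thm:converse}
Let $T$ be a connected graph with $\ell\ge2$ vertices, and let $\kappa>0$. Suppose that
\[
\vol\F_G(\va)=\kappa\cdot\vol\F_{G/M}(\va/M)
\]
for every connected graph $G$, every set of twins $M$ that induces $T$, and every $\va$ that is constant on $M$. Then $T$ is a directed path without parallel edges.
\end{theorem}

\begin{proof}
For nonzero reals $s_1,\dots,s_N$, form $G$ by adding vertices $w_1,\dots,w_N$ to $T$. Give $w_i$ net flow $s_i$ and join it to each vertex of $T$ by one edge, directed away from $w_i$ if $s_i>0$ and toward $w_i$ if $s_i<0$. Give each vertex of $T$ net flow $-\sum_i s_i/\ell$. Then $\F_{G/M}(\va/M)$ is the product of the simplices $|s_i|\Delta_{\ell-1}$, and has positive volume. Scaling $\va$ shows that $d(G)=d(G/M)$, so $T$ is a tree.

Let $W=\{\xi\in\RR^\ell:\sum_i\xi_i=0\}$, and let $C\subset W$ be the cone of net flows of nonnegative flows on $T$. Let $Z_1,Z_2,\ldots$ be independent and uniform on $\Delta_{\ell-1}-(1/\ell,\dots,1/\ell)\subset W$. As in~\eqref{eq:embed}, $\F_G(\va)$ is identified with the set of $f\in\F_{G/M}(\va/M)$ with $\xi(f)\in C$. For uniformly random $f$, the vector $\xi(f)$ is distributed as $\sum_i s_iZ_i$. Let $g(\xi)$ be the fraction of the $\ell!$ rearrangements of $\xi$ that lie in $C$. By symmetry, the hypothesis gives
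\begin{equation}\label{eq:kappa}
\EE\,g\Big(\sum_i s_iZ_i\Big)=\kappa
\end{equation}
for every finite real sequence $(s_i)$ that is not identically zero. The function $g$ is locally constant off the hyperplanes $\sum_{i\in I}\xi_i=0$, where $\emptyset\ne I\subsetneq[\ell]$, since the facets of $C$ lie in such hyperplanes.

We claim that $g=\kappa$ almost everywhere. Append $n$ terms equal to $n^{-1/2}$ to $(s_i)$ in~\eqref{eq:kappa}, and let $n\to\infty$. The central limit theorem gives
\[
\EE\,\psi\Big(\sum_{i=1}^N s_iZ_i\Big)=\kappa\quad\text{for all }s\in\RR^N,\qquad\text{where }\psi(\xi)=\EE\,g(\xi+Z),
\]
and $Z$ is a nondegenerate $\mathfrak S_\ell$-invariant Gaussian vector in $W$. The function $\psi$ is symmetric and real analytic. For $y\in W$, the Dirichlet integral gives
\[
\EE\langle Z_i,y\rangle^j=\binom{j+\ell-1}{j}^{-1}h_j(y),
\]
where $h_j$ is the complete homogeneous symmetric polynomial. Differentiating $j_i\ge1$ times in each $s_i$ at $s=0$ therefore shows that the differential operator $(h_{j_1}\cdots h_{j_N})(\partial)$ on $W$ annihilates $\psi$ at the origin. These products span the symmetric polynomials without constant term. Since $\psi$ is symmetric, all its derivatives of positive order vanish at the origin, so $\psi=\kappa$ identically. Convolution with a Gaussian is injective on bounded measurable functions, and the claim follows.

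The points $\pm(\ell-1,-1,\dots,-1)$ lie on none of the hyperplanes above, so $g$ is positive at both. The first point shows that all edges of $T$ point away from some vertex. The second shows that all edges point toward some vertex. Thus all in-degrees and out-degrees in the tree $T$ are at most one, and $T$ is a directed path.
\end{proof}

\section{Product formulas for blow-ups}\label{sec:products}

Let $Q$ be a connected graph with at least two vertices, and choose a positive integer $\ell_u$ for each vertex $u$. The \emph{blow-up} $Q[\vell]$ is obtained by replacing each $u$ with a directed path on $\ell_u$ vertices, and each edge $(u,v)$ with all $\ell_u\ell_v$ edges from the first path to the second. It is simple if $Q$ is.

Each of these paths is a strand, and remains one when other paths are contracted. Let $Q^{\vell}$ be the graph $Q$ with each edge $(u,v)$ repeated $\ell_u\ell_v$ times. If $\va$ takes the constant value $c_u$ on the path of $u$, then Theorem~\ref{thm:contract} gives
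\begin{equation}\label{eq:blowup}
\vol\F_{Q[\vell]}(\va)=\frac{1}{\prod_u\ell_u}\,\vol\F_{Q^{\vell}}\big((\ell_uc_u)_u\big).
\end{equation}

\subsection{Trees}

\begin{theorem}\label{thm:tree}
Let $Q$ be an oriented tree, and let the net flow $\va$ on $Q[\vell]$ be constant on each path. For an edge $e=(u,v)$ of $Q$, put $n_e=\ell_u\ell_v$, and let $A_e$ be the total net flow of the paths that replace the component of $u$ in $Q-e$. If all $A_e\ge0$, then
\[
\vol\F_{Q[\vell]}(\va)=\frac{\big(\sum_e(n_e-1)\big)!}{\prod_u\ell_u}\,\prod_e\frac{A_e^{\,n_e-1}}{(n_e-1)!}.
\]
Otherwise the polytope is empty.
\end{theorem}

\begin{proof}
The $n_e$ edges that replace $e$ must carry $A_e$ units in total, and in $Q^{\vell}$ there is no other constraint. So the polytope on the right of~\eqref{eq:blowup} is the product of the simplices $A_e\Delta_{n_e-1}$.
\end{proof}

\begin{example}
Let $Q$ be a directed path. The sizes $(1,n-1,1)$ give the caracol graph, and $(k,n-k,1)$ give the $k$-caracol graph and Yip's formula. The sizes $(1,\ell,\ell,1)$ with net flow $(1,\dots,1)$ give the volume
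\[
\frac{(\ell^2+2\ell-3)!}{\ell!^2\,(\ell^2-1)!}\,(\ell+1)^{\ell^2-1}(2\ell+1)^{\ell-1}.
\]
\end{example}

\subsection{Complete graphs}
Equation~\eqref{eq:blowup} and Theorem~\ref{thm:morris} immediately give the following.

\begin{corollary}\label{cor:CRY}
Let $G=K_{n+2}[(1,\ell,\dots,\ell,1)]$. Then
\[
\vol\F_G(1,0,\dots,0)=\ell^{-n}M_n(\ell,\ell,\ell^2).
\]
\end{corollary}

For $\ell=1$ this is the volume of the Chan--Robbins--Yuen polytope. For $n=1$ it is the volume $C_{\ell-1}$ of the caracol polytope with unit flow. The next formula is~\eqref{eq:BGH} when $k=1$, and the volume of the Tesler polytope when $\ell=1$.

\begin{corollary}\label{cor:Tesler}
Let $G$ consist of a complete graph on $k$ vertices, a directed path on $\ell$ vertices, all edges from the complete graph to the path, and all edges from the path to a sink. Put $d=\binom k2+(k+1)(\ell-1)$. Then
\[
\vol\F_G(1,\dots,1)=\frac{d!\,(k+\ell)^{\ell-1}}{\ell!}\prod_{j=0}^{k-1}\frac{\Gamma(3/2)}{\Gamma(\ell+j/2)\,\Gamma((j+3)/2)}.
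\]
\end{corollary}

\begin{proof}
Contracting the path gives the product of $(k+\ell)\Delta_{\ell-1}$ and $\F_H(1,\dots,1)$, where $H$ is the complete graph on $k$ vertices with $\ell$ edges from each vertex to a sink. Add to $H$ a source with $x$ edges to every vertex but the sink. By \cite[Theorem 8.1]{BGH}, whose proof allows parallel edges, the volume of the resulting unit flow polytope is a polynomial in $x$ with leading coefficient $\mu_H(1,\dots,1)$. By Theorem~\ref{thm:morris} this polynomial is $M_k(x,\ell,1)$, and its leading coefficient is the product over $j$ above. Now apply Theorem~\ref{thm:contract}.
\end{proof}

\section{Volumes and lattice points for other net flows}\label{sec:other}

In this section $G$ is a \emph{graph with a tail}. It consists of
\begin{itemize}
\item an arbitrary graph $H$ on $[k]$, called the \emph{head};
\item a path $v_1\to\dots\to v_\ell$ with one edge from each $v_j$ to a sink, called the \emph{tail};
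\item $m_{ij}\ge0$ edges from $i\in[k]$ to $v_j$, with at least one leaving each component of $H$.
\end{itemize}
The net flow is $\va\in\NN^k$ on the head and $\vb\in\NN^\ell$ on the path. For $\vr\in\NN^k$, let $H\langle\vr\rangle$ be the graph $H$ with a new sink and $r_i$ edges from $i$ to that sink. Put $\vm=(\sum_jm_{ij})_{i\in[k]}$. The graph $\Car_{n+1}^{(k)}$ is the case where $H$ is a path, $\ell=n-k$, and all $m_{ij}=1$.

\begin{remark}\label{rem:parallel}
Parallel edges to the sink give nothing more general. A tail vertex with $p\ge1$ such edges can be replaced by a path of $p$ vertices with one such edge each, where the first vertex receives the incoming edges and the net flow. This identifies the two flow polytopes and their lattice points.
\end{remark}

An integer flow on $G$ consists of an integer $\va$-flow $f$ on $H\langle\vm\rangle$ and an integer flow on the tail with net flow $w_j=b_j+x_j(f)$ at $v_j$. Here $x_j(f)$ is the flow that $f$ sends along the edges from the head to $v_j$. Flows on the tail were counted by Pitman and Stanley. Let $\D_\ell$ be the set of $\vs\in\NN^\ell$ with sum $\ell-1$ and $s_1+\dots+s_j\ge j$ for all $j<\ell$.

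\begin{lemma}[\cite{PS}]\label{lem:PS}
The number of integer flows on the tail with net flow $\bm w\in\NN^\ell$ is
\[
\sum_{\vs\in\D_\ell}\mch{w_1+1}{s_1}\prod_{j=2}^\ell\mch{w_j}{s_j}.
\]
\end{lemma}

\begin{proof}
Let $Y_j$ be the total flow from $v_1,\dots,v_j$ to the sink. Flows correspond to sequences $0\le Y_1\le\dots\le Y_{\ell-1}$ with $Y_j\le w_1+\dots+w_j$. Cut $\{0,\dots,\sum_jw_j\}$ into consecutive intervals of sizes $w_1+1,w_2,\dots,w_\ell$, and let $s_j$ count the terms of the sequence in the $j$-th interval. The upper bounds hold exactly when $\vs\in\D_\ell$.
\end{proof}

\subsection{The case $\vb=(b,c,\dots,c)$}

\begin{theorem}\label{thm:ballot}
Suppose that $\ell\ge2$ and that $m_{ij}$ does not depend on $j$. Put $A=\sum_ia_i$ and $S=A+b+(\ell-1)c$. Then
\begin{align*}
K_G(\va,b,c,\dots,c)&=K_{H\langle\vm\rangle}(\va)\cdot\frac{A+\ell(b+1)}{\ell(\ell-1)}\binom{S+\ell-1}{\ell-2},\\
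\vol\F_G(\va,b,c,\dots,c)&=\vol\F_{H\langle\vm\rangle}(\va)\cdot\frac1\ell\binom{d(G)}{\ell-1}(A+\ell b)\,S^{\ell-2}.
\end{align*}
\end{theorem}

\begin{proof}
For any $\vs\in\NN^\ell$ with sum $\ell-1$, let $\omega(f,\vs)$ be the product in Lemma~\ref{lem:PS}, with $\bm w=\vb+\bm x(f)$. Permuting $v_2,\dots,v_\ell$ permutes the flows $f$, so $\sum_f\omega(f,\vs)$ is symmetric in $s_2,\dots,s_\ell$.

The sequence $(1-s_\ell,\dots,1-s_2)$ has sum $s_1$, and its partial sums are all positive exactly when $\vs\in\D_\ell$. By Lemma~\ref{lem:cycle}(b), this holds for $s_1$ of its $\ell-1$ rotations. Hence
\[
K_G(\va,\vb)=\sum_f\sum_{\vs}\frac{s_1}{\ell-1}\,\omega(f,\vs),
\]
where $\vs$ now runs over all vectors with sum $\ell-1$. For fixed $f$ we have $\sum_jw_j=S$, so
\[
\sum_{\vs}s_1\,\omega(f,\vs)=[y^{\ell-1}]\,\frac{(w_1+1)\,y}{(1-y)^{S+2}}=(w_1+1)\binom{S+\ell-1}{\ell-2}.
\]
By the symmetry among all of $v_1,\dots,v_\ell$, the average of $w_1$ over the flows $f$ is $b+A/\ell$. This proves the first formula. For the second, multiply the net flow by $t$ and compare coefficients of $t^{d(G)}$, using $d(G)=d(H\langle\vm\rangle)+\ell-1$.
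\end{proof}

\begin{corollary}\label{cor:carK}
For $n\ge3$ and $a,b,c\in\NN$,
\[
K_{\Car_{n+1}}(a,b,c,\dots,c)=\frac{a+(n-1)(b+1)}{(n-1)(n-2)}\binom{a+n-2}{n-2}\binom{a+b+(n-2)(c+1)}{n-3}.
\]
\end{corollary}

The terms of top degree give~\eqref{eq:JK}. Setting $(a,b,c)=(x-1,x,x+1)$ gives the other theorem of Jang and Kim, and setting $a=b=c=t$ gives~\eqref{eq:ehr}.

\subsection{Arbitrary net flows}
We now allow any $m_{ij}$ and any $\vb\in\NN^\ell$. Given power series $\varphi_1,\dots,\varphi_\ell$ in $y$, put
\[
c_{0j}=[y^{j-1}]\,\varphi_1\cdots\varphi_j,\qquad c_{ij}=[y^{j-i}]\,\varphi_{i+1}\cdots\varphi_j\quad(1\le i\le j),
\]
so that $c_{jj}=1$, and put $c_{ij}=0$ for $i>j$. Define
\[
D(\varphi_1,\dots,\varphi_\ell)=(-1)^{\ell-1}\det\,(c_{i-1,j})_{i,j=1}^{\ell}.
\]

\begin{lemma}\label{lem:det}
We have $D(\varphi_1,\dots,\varphi_\ell)=\sum_{\vs\in\D_\ell}\prod_{j=1}^\ell[y^{s_j}]\varphi_j$.
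\end{lemma}

\begin{proof}
Let $D_i$ be the right side for $\varphi_1,\dots,\varphi_i$. For $\vs\in\NN^j$ with sum $j-1$, let $i$ be the least index with $s_1+\dots+s_i<i$. Then $(s_1,\dots,s_i)\in\D_i$, and the remaining entries are subject only to having sum $j-i$. Hence $c_{0j}=\sum_{i=1}^jD_ic_{ij}$. Subtracting $D_i$ times the row $(c_{ij})_j$ from the first row, for $1\le i<\ell$, turns the first row into $(0,\dots,0,D_\ell)$. The complementary minor is unitriangular.
\end{proof}

Let $X_1,\dots,X_k$ be indeterminates, and write $\delta$ for the Kronecker delta. Put
\[
\varphi_j(y)=(1-y)^{-b_j-\delta_{j1}}\prod_{i=1}^k\left(\frac{X_i(1-y)}{1-X_iy}\right)^{m_{ij}},\qquad
\bar\varphi_j(y)=e^{b_jy}\prod_{i=1}^k\left(\frac{X_i}{1-X_iy}\right)^{m_{ij}}.
\]
By Lemma~\ref{lem:det}, both determinants are polynomials in the $X_i$ that are divisible by $X^{\vm}$. On such polynomials define linear functionals by
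\[
\Lambda(X^{\vr})=K_{H\langle\vr\rangle}(\va),\qquad\bar\Lambda(X^{\vr})=\mu_{H\langle\vr\rangle}(\va).
\]

\begin{theorem}\label{thm:det}
For every graph $G$ with a tail and every nonnegative integer net flow $(\va,\vb)$,
\[
K_G(\va,\vb)=\Lambda\big(D(\varphi_1,\dots,\varphi_\ell)\big),\qquad
\vol\F_G(\va,\vb)=d(G)!\;\bar\Lambda\big(D(\bar\varphi_1,\dots,\bar\varphi_\ell)\big).
\]
\end{theorem}

\begin{proof}
Substitute $X_i=1/(1-z_i)$, so that
\[
\frac{X_i(1-y)}{1-X_iy}=\sum_{x\ge0}z_i^x(1-y)^{-x}.
\]
By Lemmas~\ref{lem:PS} and~\ref{lem:det}, the coefficient of $z^{\bm e}$ in $D(\varphi_1,\dots,\varphi_\ell)$ counts the ways to send $e_i$ units from each $i\in[k]$ into the tail and to complete the flow there. Therefore $K_G(\va,\vb)$ is the sum of these coefficients over all $h\in\NN^{E(H)}$, where $e_i$ is $a_i$ plus the inflow minus the outflow of $h$ at $i$, and terms with a negative $e_i$ are omitted. The same summation applied to $X^{\vr}=\prod_i(1-z_i)^{-r_i}$ counts the integer flows on $H\langle\vr\rangle$. This proves the first formula.

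For the second, give each $b_j$ and each $X_i$ degree one. The polynomial $[y^s]\varphi_j$ has degree at most $s+\sum_im_{ij}$, and its part of that degree is $[y^s]\bar\varphi_j$. So $D(\varphi_1,\dots,\varphi_\ell)$ has degree at most $\ell-1+|\vm|$, and its part of that degree is $D(\bar\varphi_1,\dots,\bar\varphi_\ell)$. Now multiply the net flow by $t$. Then $\Lambda(X^{\vr})$ becomes a polynomial in $t$ of degree at most $|E(H)|-k+|\vr|$, whose coefficient in that degree is $\bar\Lambda(X^{\vr})$. Since $d(G)=|E(H)|-k+\ell-1+|\vm|$, comparing coefficients of $t^{d(G)}$ finishes the proof.
\end{proof}

For the $k$-caracol graph, $H\langle\vr\rangle$ is a tail with parallel edges to the sink. By Remark~\ref{rem:parallel} and the case $k=0$ of the theorem, the values of $\Lambda$ and $\bar\Lambda$ are then explicit determinants too. For the caracol graph they are simpler still, and we obtain the following.

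\begin{corollary}\label{cor:cardet}
Let $\ell=n-1$. For $0\le i\le j\le\ell$ with $j\ge1$, write $N=j-i$, $e=N-\delta_{i0}$, and $B=b_{i+1}+\dots+b_j$, and put
\[
c_{ij}=\sum_{q=0}^{e}\mch{N}{q}\frac{B^{e-q}}{(e-q)!}\,X^{N+q}.
\]
Put $c_{ij}=0$ for $i>j$. Then $\vol\F_{\Car_{n+1}}(a,\vb)$ is obtained from $(-1)^n(2n-4)!\det(c_{i-1,j})_{i,j=1}^\ell$ by replacing each power $X^r$ with $a^{r-1}/(r-1)!$.

To obtain $K_{\Car_{n+1}}(a,\vb)$ instead, omit the factor $(2n-4)!$, use $\mch{B-e}{e-q}$ in place of $B^{e-q}/(e-q)!$, and replace $X^r$ with $\binom{a+r-1}{r-1}$.
\end{corollary}

\begin{example}
For $n=5$, the volume of $\F_{\Car_6}(a,b,c,d,e)$ is
\begin{multline*}
a^3\big[\,5a^3+6a^2(5b+3c+2d)+15a(3b^2+c^2+6bc+4bd+2cd)\\
+20b(b^2+3bc+3bd+3c^2+6cd)\,\big].
\end{multline*}
At $(a,0,1,0,0)$ this is $a^4(5a^2+18a+15)$, and the quadratic is irreducible over $\mathbb Q$. So the factorization in~\eqref{eq:JK} into rational linear forms does not extend to the net flows $(a,b,c,d,\dots,d)$.
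\end{example}

\section{Ehrhart positivity}\label{sec:positive}

A lattice polytope is \emph{Ehrhart positive} if its Ehrhart polynomial has nonnegative coefficients. Our first family comes directly from Theorem~\ref{thm:ballot}.

\begin{corollary}
The flow polytope of $\Car^{(k)}_{n+1}$ is Ehrhart positive for every nonnegative integer net flow of the form $(a_1,\dots,a_k,b,c,\dots,c)$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:parallel} and Lemma~\ref{lem:PS}, $K_{H\langle\vm\rangle}(\va)$ is a polynomial in $\va$ with nonnegative coefficients (see also~\cite{MM}). The remaining factor in Theorem~\ref{thm:ballot} has nonnegative coefficients in $\va,b,c$. If $\ell=1$, there is no remaining factor.
\end{proof}

\subsection{Caracol graphs with parallel edges}
Let $\Car(\ell;m,p)$ consist of a directed path on $\ell$ vertices, $m\ge1$ edges from a source to each of them, and $p\ge1$ edges from each of them to a sink. Theorem~\ref{thm:ballot} does not apply when $p>1$, so we combine Theorem~\ref{thm:lattice} with an expansion in the shifted Legendre polynomials
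\[
L_l(X)=\sum_i\binom li^2X^{l-i}(X-1)^i=\sum_j(-1)^{l-j}\binom lj\binom{l+j}jX^j,
\]
which are orthogonal on $[0,1]$. Throughout, $X=1/(1-z)$. Euler's hypergeometric transformation gives
\begin{equation}\label{eq:rect}
\sum_{x\ge0}\binom{x+\alpha}\alpha\binom{x+\beta}\beta z^x=X\,R_{\alpha,\beta}(X),\quad
R_{\alpha,\beta}(X)=\sum_i\binom\alpha i\binom\beta iX^{\alpha+\beta-i}(X-1)^i.
\end{equation}
The first lemma uses the classical method of deducing positivity from matrix coefficients; compare~\cite{Ko}. The polynomials in the second are, up to a change of variable, those of Bateman~\cite{Ba}.

\begin{lemma}\label{lem:SU2}
Every product of polynomials $R_{\alpha,\beta}$ and powers of $X$ is a nonnegative linear combination of the $L_l$.
\end{lemma}

\begin{proof}
Let $g\in SU(2)$ act on an orthonormal basis of $\mathbb C^2$ by $e_1\mapsto ue_1+ve_2$ and $e_2\mapsto-\bar ve_1+\bar ue_2$. Under Haar measure, $X=|u|^2$ is uniform on $[0,1]$. The diagonal matrix coefficient of $g$ at the vector $e_1^\alpha e_2^\beta$ of the symmetric power is
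\[
\tau_{\alpha,\beta}(g)=\sum_i\binom\alpha i\binom\beta iu^{\alpha-i}\bar u^{\beta-i}(X-1)^i.
\]
Thus $R_{\alpha,\beta}=\tau_{\alpha,\beta}\tau_{\beta,0}\tau_{0,\alpha}$, $X=\tau_{1,0}\tau_{0,1}$, and $L_l=\tau_{l,l}$. Any product of these functions has the form $\langle gw,w\rangle$ for a vector $w$ in a tensor product of unitary representations. Its Haar integral is the squared norm of the invariant part of $w$. Hence every product $R$ as in the statement satisfies $\int_0^1RL_l\,dX\ge0$.
\end{proof}

\begin{lemma}\label{lem:bateman}
We have $XL_l(X)=\sum_{t\ge0}\Psi_l(t)z^t$, where $\Psi_l$ is a polynomial with nonnegative coefficients.
\end{lemma}

\begin{proof}
Put $\eta=2X-1$. Multiplying $\Psi_l(t)$ by $2t+1$ applies $2z\frac d{dz}+1$ to the series, which replaces $L_l$ with $\eta L_l+(\eta^2-1)\frac d{d\eta}L_l$. The standard Legendre identities
\[
(2l+1)\eta L_l=(l+1)L_{l+1}+lL_{l-1},\qquad(2l+1)(\eta^2-1)\tfrac d{d\eta}L_l=l(l+1)(L_{l+1}-L_{l-1})
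\]
then give $(l+1)^2\Psi_{l+1}=(2l+1)(2t+1)\Psi_l+l^2\Psi_{l-1}$. Since $\Psi_0=1$, the result follows by induction.
\end{proof}

\begin{theorem}\label{thm:positive}
For $a,c\in\NN$, the number $K_{\Car(\ell;m,p)}(a,c,\dots,c)$ is a polynomial in $a$ and $c$ with nonnegative coefficients. In particular, these flow polytopes are Ehrhart positive.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lattice} it suffices to treat each graph $G_\pi$. A cycle of length $k$ becomes a vertex with $km$ edges from the source, $kp$ edges to the sink, and net flow $kc$. If $x$ units enter this vertex, the number of flows on its edges is
\[
\binom{x+km-1}{km-1}\binom{x+kc+kp-1}{kp-1}=\sum_{j=0}^{kp-1}\mch{kc}{j}\binom{x+km-1}{km-1}\binom{x+kp-1-j}{kp-1-j}.
\]
The values of $x$ add up to $a$. By~\eqref{eq:rect}, the generating function of $K_{G_\pi}$ with respect to $a$ is therefore the product, over the cycles of $\pi$, of
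\[
X\sum_{j=0}^{kp-1}\mch{kc}{j}R_{km-1,\,kp-1-j}(X).
\]
By Lemma~\ref{lem:SU2}, this product is a combination of the series $XL_l(X)$ whose coefficients are polynomials in $c$ with nonnegative coefficients. Now apply Lemma~\ref{lem:bateman}.
\end{proof}

\subsection{Posets of width two}
We leave the following open.

\begin{question}\label{q:all}
Is $\F_{\Car_{n+1}}(a,\vb)$ Ehrhart positive for every nonnegative integer net flow?
\end{question}

There is a natural approach through order polynomials. Let $\Omega_P(t)$ count the weakly order-preserving maps from a poset $P$ to $[t]$, and put $\ell=n-1$. Apply Vandermonde's identity to each factor in Lemma~\ref{lem:PS} to expand $K_{\Car_{n+1}}(a,\vb)$ in the products $\prod_j\mch{b_j}{u_j}$. The coefficient indexed by $\vu$ counts pairs of sequences
\[
0\le p_1\le\dots\le p_{\ell-1}\le a,\qquad0\le q_1\le\dots\le q_{\ell-1-|\vu|}\le a
\]
such that, for each $j<\ell$, at least $j-(u_1+\dots+u_j)$ of the $q_i$ are at most $p_j$. This number is zero, or is $\Omega_P(a+1)$ for a poset $P$ that is a union of two chains.

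Ferroni, Morales, and Panova~\cite{FMP} conjectured that $\Omega_P(t)$ has nonnegative coefficients for every poset of width two, which would answer Question~\ref{q:all}. The conjecture is false, however. We know of no earlier counterexample.

\begin{proposition}\label{prop:counter}
Let $P'$ consist of chains $x_1<\dots<x_{100}$ and $y_1<\dots<y_{100}$ with the additional relation $x_1<y_{100}$. Let $P''$ be the disjoint union of two chains of $20$ elements. The ordinal sum $P=P'\oplus P''$ has width two, and the coefficient of $t$ in $\Omega_P(t)$ is negative.
\end{proposition}

\begin{proof}
The width is clearly two. For any poset $Q$, write $\sum_{t\ge0}\Omega_Q(t+1)z^t=XR_Q(X)$. Conditioning on the largest value taken on $P'$ shows that $R_P=R_{P'}R_{P''}$. By~\eqref{eq:rect}, $R_{P''}=X^{20}L_{20}$. The relation $x_1<y_{100}$ excludes $\binom{t+199}{200}$ maps to $[t+1]$, so
\[
R_{P'}=X^{100}L_{100}+X^{199}(1-X).
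\]
A term $X^j$ of $R_P$ contributes $\mch tj=t/j+O(t^2)$ to $\Omega_P(t)$. Hence
\[
[t]\,\Omega_P(t)=\int_0^1R_P\,\frac{dX}X=\int_0^1X^{119}L_{100}L_{20}\,dX-\big(I(219,20)-I(218,20)\big),
\]
where, by Rodrigues' formula, for $j\ge l$,
\[
I(j,l)=\int_0^1X^jL_l\,dX=\frac1{j+l+1}\prod_{i=0}^{l-1}\frac{j-i}{j+1+i}.
\]
Each factor of the product in $I(218,20)$ exceeds $5/6$, so
\[
I(219,20)-I(218,20)=\frac{201}{199\cdot240}\,I(218,20)>\frac1{240}\cdot\frac1{239}\left(\frac56\right)^{20}>10^{-7}.
\]
The absolute values of the coefficients of $L_{20}$ sum to at most $\sum_j\binom{20}j2^{20+j}=6^{20}$. For $119\le j\le139$, the factors of the product in $I(j,100)$ lie between $0$ and $1$. They are less than $1/2$ for $i\ge47$, and less than $1/3$ for $i\ge70$. So the remaining integral has absolute value at most $6^{20}\cdot2^{-23}\cdot3^{-30}/220<10^{-8}$. The coefficient is therefore negative.
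\end{proof}

This does not settle Question~\ref{q:all}, for which it would suffice to know that $\Omega_P(t+1)$ has nonnegative coefficients for the particular posets that arise above.

\begin{thebibliography}{99}
\bibitem{BV} W. Baldoni and M. Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups 13 (2008), 447--469.
\bibitem{Ba} H. Bateman, \emph{Some properties of a certain set of polynomials}, T\^ohoku Math. J. 37 (1933), 23--38.
\bibitem{vB} M. von Bell, \emph{A subdivision algebra for a product of two simplices via flow polytopes}, arXiv:2205.09168.
\bibitem{BGH} C. Benedetti, R. S. Gonz\'alez D'Le\'on, C. R. H. Hanusa, P. E. Harris, A. Khare, A. H. Morales, and M. Yip, \emph{A combinatorial model for computing volumes of flow polytopes}, Trans. Amer. Math. Soc. 372 (2019), 3369--3404.
\bibitem{Bi} M. T. L. Bizley, \emph{Derivation of a new formula for the number of minimal lattice paths from $(0,0)$ to $(km,kn)$}, J. Inst. Actuaries 80 (1954), 55--62.
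\bibitem{CKM} S. Corteel, J. S. Kim, and K. M\'esz\'aros, \emph{Flow polytopes with Catalan volumes}, C. R. Math. Acad. Sci. Paris 355 (2017), 248--259.
\bibitem{DM} A. Dvoretzky and T. Motzkin, \emph{A problem of arrangements}, Duke Math. J. 14 (1947), 305--313.
\bibitem{FMP} L. Ferroni, A. H. Morales, and G. Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.
\bibitem{IR} J. Irving and A. Rattan, \emph{The number of lattice paths below a cyclically shifting boundary}, J. Combin. Theory Ser. A 116 (2009), 499--514.
\bibitem{JK} J. Jang and J. S. Kim, \emph{Volumes of flow polytopes related to caracol graphs}, Electron. J. Combin. 27 (2020), P4.21.
\bibitem{Ko} T. Koornwinder, \emph{Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula}, J. London Math. Soc. 18 (1978), 101--114.
\bibitem{MM} K. M\'esz\'aros and A. H. Morales, \emph{Volumes and Ehrhart polynomials of flow polytopes}, Math. Z. 293 (2019), 1369--1401.
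\bibitem{MMR} K. M\'esz\'aros, A. H. Morales, and B. Rhoades, \emph{The polytope of Tesler matrices}, Selecta Math. 23 (2017), 425--454.
\bibitem{MS} A. H. Morales and W. Shi, \emph{Refinements and symmetries of the Morris identity for volumes of flow polytopes}, arXiv:2102.05825.
\bibitem{PS} J. Pitman and R. P. Stanley, \emph{A polytope related to empirical distributions, plane trees, parking functions, and the associahedron}, Discrete Comput. Geom. 27 (2002), 603--634.
\bibitem{Sp} F. Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956), 323--339.
\bibitem{Ta} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.
\bibitem{Yip} M. Yip, \emph{A Fuss--Catalan variation of the caracol flow polytope}, arXiv:1910.10060.
\bibitem{Z} D. Zeilberger, \emph{Proof of a conjecture of Chan, Robbins, and Yuen}, Electron. Trans. Numer. Anal. 9 (1999), 147--148.
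\end{thebibliography}

\end{document}
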